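\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand\md{\mathrm{d}}
\newcommand\cP{\mathscr{P}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Uniqueness beyond blowup]{On uniqueness beyond blowup for the multidimensional aggregation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider measure solutions of $u_t+\Div(uv)=0$, $v=-\nabla K*u$ in $\bR^d$, where $\nabla K(x)=x|x|^{\alpha-2}$ and $\alpha\in(2-d,2)$. Bertozzi, Garnett, and Laurent continued radially decreasing solutions past the blowup time, and left their uniqueness open for $\alpha<1$. We settle this problem by proving global well-posedness in the class of all radially symmetric measures. For radially decreasing data we also show that the point mass at the origin grows continuously and that, if $\alpha\in[0,1)$ and the second moment is finite, the solution is unique among all measure solutions, symmetric or not. For such data and $\alpha\in(0,1)$, it follows that the particle approximation and the vanishing viscosity approximation converge for all time.
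\end{abstract}

\maketitle

\section{Introduction}

This paper is about the continuation past blowup of solutions to the aggregation equation
\begin{equation}\label{Agg}
u_t+\Div(uv)=0,\quad v=-\nabla K*u,\quad \nabla K(x)=x|x|^{\alpha-2},
\end{equation}
where $x\in\bR^d$, $d\ge2$, and $\alpha\in(2-d,2)$. The unknown $u\ge 0$ has unit mass. The equation is used to model swarms and granular media, and it is the formal limit as $N\to\infty$ of the particle system
\begin{equation}\label{part}
\frac{\md X_i}{\md t}=-\sum_{k=1}^N m_k\nabla K(X_i-X_k),\quad i=1,\ldots,N.
\end{equation}
It is locally well posed in $L^p$ for large $p$, but solutions blow up in finite time; see Bertozzi, Carrillo, and Laurent \cite{BCL}, Bertozzi, Laurent, and Rosado \cite{BLR}, and Dong \cite{Don1}. Point masses appear afterwards, so a global theory has to be a theory of measures.

For $\alpha\ge1$ the kernel is convex, and Carrillo et al.\ \cite{CDFLS} obtained global existence, uniqueness, and stability from the theory of gradient flows. See also \cite{CJLV} for a Lagrangian approach and \cite{LST} for the vanishing viscosity limit with semiconvex kernels. For $\alpha<1$ the kernel is not semiconvex, and the velocity generated by a point mass is unbounded. In this range Bertozzi, Garnett, and Laurent \cite{BGL} constructed global solutions for compactly supported, radially decreasing data. They proved uniqueness at the Newtonian endpoint $\alpha=2-d$, where the radial problem reduces to the Burgers equation, and stated uniqueness for $2-d<\alpha<1$ as an open problem. As far as we know, it has remained open. The mean-field limits known to us for these attractive kernels, such as those of Carrillo, Choi, and Hauray \cite{CCH} and Bresch, Duerinckx, and Jabin \cite{BDJ}, need a regular limit solution and do not go beyond the blowup. For aggregation equations with small viscosity, concentration estimates for radial solutions were obtained recently in \cite{KKB}.

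Our aim is to solve the problem of \cite{BGL} and to remove the structural assumptions in it as far as we can. For every $\alpha\in(2-d,2)$, we show that radially symmetric data, monotone or not, have exactly one radially symmetric measure solution. It depends monotonically and continuously on the data; see Theorem \ref{thm1}. If the data are radially decreasing, or if $\alpha\ge4-d$, then different spheres reach the origin at different times; see Theorem \ref{thm2}. In these cases no point mass is present at the first blowup time, in agreement with the computations of Huang and Bertozzi \cite{HB}. For $\alpha\in[0,1)$ and radially decreasing data with finite second moment, we prove uniqueness among \emph{all} measure solutions, with no symmetry, regularity, or energy condition; see Theorem \ref{thm3}. Finally, for such data and $\alpha\in(0,1)$, we deduce that \eqref{part} converges to this solution for all time, however the particles are arranged, provided that their initial empirical measures converge; see Example \ref{ex}.

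The starting point is an idea of Dong \cite{Don2}. Let $\phi$ be the kernel in polar coordinates, defined in \eqref{phi} below. Then $\phi(r)/r$ is the relative rate at which the unit sphere contracts the sphere of radius $r$. Dong showed that this quotient is monotone when $\alpha\ge4-d$, and he classified similarity solutions by comparing its values on two spheres. We use the quotient to compare two solutions. The difficulty is at the origin, where the ratio of their radii is undefined. We therefore deform one solution into a barrier which stays away from the origin. The attraction lost in the deformation is measured by $\phi(r)/r$. If the deformation is spread over many scales, an approximate form of monotonicity suffices, and this form holds for every $\alpha$. Exact monotonicity of the contraction rate gives Theorem \ref{thm2}. It holds for every $\alpha$ when the measure is radially decreasing, and this lets us treat nonradial solutions by rearrangement.

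The proof of Theorem \ref{thm3} borrows three further ideas. The comparison of a solution with its rearrangement was used for chemotaxis and aggregation-diffusion equations by D\'iaz, Nagai, and Rakotoson \cite{DNR} and by Kim and Yao \cite{KY}. Turning this comparison into an equality by means of the second moment is an argument of Gallagher, Gallay, and Lions \cite{GGL} for the Oseen vortex. To apply both to an arbitrary measure solution, we adapt the commutator method of DiPerna and Lions \cite{DL}. Their lemma does not cover measures, and the new point is that the absolutely continuous part of the solution can nevertheless be renormalized; see Lemma \ref{lemR}.

We do not know whether Theorem \ref{thm3} extends to $\alpha<0$, a range which is present only when $d\ge3$. Nor do we decide uniqueness for general nonradial data.

\section{Well-posedness for radially symmetric measures}\label{sec2}

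We set $\beta=2-\alpha\in(0,d)$, so that $\Delta K=(d-\beta)|x|^{-\beta}$, and we put $\nabla K(0)=0$. The area of the unit sphere is $\omega_d$. The space $\cP(\bR^d)$ of probability measures carries the narrow topology, that is, the topology of convergence against bounded continuous functions. For a test function $\zeta$, let
$$
H_\zeta(x,y)=\big(\nabla\zeta(x)-\nabla\zeta(y)\big)\cdot\nabla K(x-y).
$$
We use the usual symmetrized weak formulation.

\begin{definition}\label{def}
A \emph{measure solution} of \eqref{Agg} is a continuous curve $(\mu_t)_{t\ge0}$ in $\cP(\bR^d)$ such that, for all $t>0$ and $\zeta\in C_c^\infty(\bR^d)$,
\begin{gather}
\int_0^t\!\!\iint\min(1,|x-y|)\,|\nabla K(x-y)|\,\md\mu_s(x)\,\md\mu_s(y)\,\md s<\infty,\label{int}\\
\int\zeta\,\md\mu_t-\int\zeta\,\md\mu_0=-\frac12\int_0^t\!\!\iint H_\zeta\,\md\mu_s\,\md\mu_s\,\md s.\label{weak}
\end{gather}
\end{definition}

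Condition \eqref{int} is automatic if $0\le\alpha\le1$. Let $\cP_R$ be the set of radially symmetric probability measures, where for $\alpha>1$ we also require a finite moment of order $\alpha-1$. A measure is \emph{radially decreasing} if it is the sum of a nonnegative multiple of $\delta_0$ and a radial nonincreasing density. For a radial measure $\mu$, this means that $\mu(\bar B_r)$ is a concave function of $r^d$, so the property is preserved under vague limits. Let $\cP_{RD}$ be the set of radially decreasing elements of $\cP_R$.

By \cite[Section 2]{BGL}, every compactly supported $\mu_0\in\cP_{RD}$ has a \emph{Lagrangian solution}. This is a continuous curve $(\mu_t)_{t\ge 0}$ in $\cP_{RD}$ such that $\mu_t$ is the image of $\mu_0$ under the flow of $-\nabla K*\mu_t$. The field is $C^1$ in $x$ away from the origin, and trajectories stop when they reach the origin.

\begin{theorem}[Well-posedness]\label{thm1}
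Let $d\ge2$ and $\alpha\in(2-d,2)$. Every $\mu_0\in\cP_R$ is the initial value of exactly one radially symmetric measure solution. These solutions have the following properties.

i) If $\mu_0(\bar B_r)\ge\nu_0(\bar B_r)$ for all $r$, then $\mu_t(\bar B_r)\ge\nu_t(\bar B_r)$ for all $r$ and $t$.

ii) If $\mu_0^n\to\mu_0$ in $\cP_R$, then $\mu^n_t\to\mu_t$ for all $t$.

iii) If $\mu_0\in\cP_{RD}$, then $\mu_t\in\cP_{RD}$ for all $t$. If moreover $\mu_0$ has compact support, then $(\mu_t)$ is its only Lagrangian solution.
\end{theorem}

We first recall the form of the velocity. For a finite radial measure $\mu$, let $\hat\mu$ be its image under $x\mapsto|x|$. Put
\begin{equation}\label{phi}
\phi(r)=\frac1{\omega_d}\int_{|y|=1}\frac{r-y_1}{|re_1-y|^{\beta}}\,\md S(y),
\end{equation}
and define $\Psi$ on $[0,\infty)$ by $\Psi(0)=1$ and
\begin{equation}\label{Psi}
s\Psi(s)=\phi(r)/r,\quad s=r^{-\beta}.
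\end{equation}
Then $\nabla K*\mu(x)=a_\mu(|x|)\,x$ for $x\neq0$, where the \emph{contraction rate} $a_\mu$ is given by
\begin{equation}\label{rate}
a_\mu(r)=r^{-\beta}\int_{[0,\infty)}\Psi\big((\rho/r)^\beta\big)\,\md\hat\mu(\rho)
=\frac1{d|B_r|}\int_{B_r}\Delta K*\mu\,\md x .
\end{equation}
The second equality is the divergence theorem. It is proved in \cite{Don1} (see also \cite[Section 2.1]{BGL}) that $\Psi$ is continuous, positive, and nonincreasing, and that $s\Psi(s)\to(d-\beta)/d$ as $s\to\infty$. Consequently,
\begin{gather}
c\min(1,1/s)\le\Psi(s)\le C\min(1,1/s),\label{two}\\
\lim_{\theta\downarrow1}\ \inf_{s\ge0}\Psi(\theta s)/\Psi(s)=1.\label{unif}
\end{gather}
Since $\alpha-1>1-d$, we also have
\begin{equation}\label{mean}
\int_{|y|=1}|\nabla K(x-\rho y)|\,\md S(y)\le C\max(|x|,\rho)^{\alpha-1},\quad x\ne0,\ \rho\ge0 .
\end{equation}

We label spheres by the mass which they enclose. The \emph{quantile} of a curve $(\mu_t)$ of radial probability measures is
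$$
Y(t,m)=X(t,m)^\beta/\beta,\quad X(t,m)=\min\{r\ge0:\mu_t(\bar B_r)\ge m\},
$$
where $m\in(0,1)$. Thus $\hat\mu_t$ is the image of Lebesgue measure under $X(t,\cdot)$. We call a function $Y:[0,\infty)\times(0,1)\to[0,\infty)$ \emph{admissible} if it is nondecreasing in $m$, and nonincreasing and $1$-Lipschitz in $t$. Where $Y>0$, we define
$$
F[Y](t,m)=\int_0^1\Psi\Big(\frac{Y(t,m')}{Y(t,m)}\Big)\,\md m'\in[\Psi(1)m,1].
$$
An admissible $Y$ is a \emph{solution} of
\begin{equation}\label{sys}
\partial_tY=-F[Y]
\end{equation}
if, for every $m$, this holds at almost every $t$ with $Y(t,m)>0$. It is a \emph{supersolution} if $\partial_tY\ge-F[Y]$ in the same sense.

\begin{lemma}\label{lemQ}
i) The quantile of a radially symmetric measure solution solves \eqref{sys}.

ii) Let $Y$ solve \eqref{sys}, and let $\mu_t$ be the radial measure for which $\hat\mu_t$ is the image of Lebesgue measure under $X(t,\cdot)=(\beta Y(t,\cdot))^{1/\beta}$. If $\mu_0\in\cP_R$, then $(\mu_t)$ is a measure solution.
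\end{lemma}

\begin{proof}
i) Let $\tilde\mu_t$ be the image of $\mu_t$ under $x\mapsto|x|^\beta/\beta$. The function $f(t,y)=\int\Psi(y'/y)\,\md\tilde\mu_t(y')$ is continuous for $t\ge0$, $y>0$, and $0<f\le1$. Let $\zeta\in C_c^\infty([0,\infty))$ be constant near $0$, and use $\zeta(|x|^\beta/\beta)$ in \eqref{weak}. By \eqref{mean} and \eqref{int}, the two terms of $H$ are separately integrable for almost every time. Hence
$$
\frac{\md}{\md t}\int\zeta\,\md\tilde\mu_t=-\int\zeta'f\,\md\tilde\mu_t .
$$
For $c\ge0$, as long as $\zeta'(\cdot+ct)$ is supported in $(0,\infty)$, it follows that
$$
\frac{\md}{\md t}\int\zeta(y+ct)\,\md\tilde\mu_t=\int\zeta'(y+ct)\big(c-f(t,y)\big)\,\md\tilde\mu_t .
$$
Take $\zeta$ nonincreasing and let it decrease to the indicator function of a closed interval. We find that $\tilde\mu_t([0,y_0-c(t-s)])$ is nondecreasing in $t$ if $f\ge c$ near the segment $y=y_0-c(t-s)>0$, and nonincreasing if $f\le c$ near it.

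Now recall that $Y(t,m)\le y$ if and only if $\tilde\mu_t([0,y])\ge m$. The choices $c=0$ and $c=1$ show that $Y$ is admissible. Suppose that $Y(s,m)>0$ and $0<c_1<f(s,Y(s,m))<c_2$. Using $c=c_1$ with $y_0=Y(s,m)$, and $c=c_2$ with $y_0\uparrow Y(s,m)$, we get
$$
-c_2(t-s)\le Y(t,m)-Y(s,m)\le-c_1(t-s)
$$
for $t>s$ close to $s$. Since $f(s,Y(s,m))=F[Y](s,m)$, this gives \eqref{sys}.

ii) Each $X(\cdot,m)$ is absolutely continuous, and $-\partial_tX=Xa_{\mu_t}(X)\le X^{\alpha-1}$ until $X$ vanishes. We apply \eqref{mean} with $\rho\le|x|$ and use $\Psi\ge\Psi(1)$ on $[0,1]$. This gives
\begin{align*}
\int_0^T\!\!\iint|\nabla K(x-y)|\,\md\mu_t\,\md\mu_t\,\md t
&\le C\int_0^1\!\!\int_0^T|\partial_tX|\,\md t\,\md m\\
&\le C\int_0^1\Big(1+T\big(1+X(0,m)\big)^{(\alpha-1)_+}\Big)\md m,
\end{align*}
which is finite. So \eqref{int} holds, and the chain rule and Fubini's theorem yield
$$
\int\zeta\,\md\mu_t-\int\zeta\,\md\mu_0=-\int_0^t\!\!\iint_{x\ne0}\nabla\zeta(x)\cdot\nabla K(x-y)\,\md\mu_s\,\md\mu_s\,\md s .
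$$
The restriction $x\ne0$ can be dropped because $\nabla K$ is odd and $\mu_s$ is even. Symmetrizing in $x$ and $y$, we obtain \eqref{weak}.
\end{proof}

The heart of the matter is the following comparison principle.

\begin{lemma}\label{lemC}
Let $Y$ be a solution and $Z$ a supersolution of \eqref{sys}. If $Y(0,\cdot)\le Z(0,\cdot)$, then $Y\le Z$.
\end{lemma}

\begin{proof}
\emph{Step 1: a bounded contraction rate.} Assume that $Z>0$ and $F[Z]\le AZ$ on $[0,T]\times(0,1)$ for some constant $A$. We claim that $Y\le Z$ there. Put
$$
q=Y/Z,\quad \Lambda(t)=\max\big(1,\sup_mq(t,m)\big).
$$
Since $e^{At}Z$ is nondecreasing in $t$, both $e^{-At}q$ and $e^{-At}\Lambda$ are nonincreasing. In particular, $\Lambda\le e^{AT}$.

Let $0\le t<t+h\le T$, and suppose that $q(t+h,m)>\Lambda(t)$. For $\tau\in[t,t+h]$ we then have $q(\tau,m)\ge e^{-Ah}\Lambda(\tau)$, and therefore
$$
\frac{Y(\tau,m')}{Y(\tau,m)}\le e^{Ah}\frac{Z(\tau,m')}{Z(\tau,m)}\quad\text{for all }m'.
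$$
By \eqref{unif} and the monotonicity of $\Psi$, we get $F[Y]\ge(1-o(1))F[Z]$ at $(\tau,m)$. Here and below $o(1)\to0$ as $h\to0$, uniformly in the other variables. Hence, for almost every such $\tau$,
$$
\partial_\tau q\le\frac{qF[Z]-F[Y]}{Z}\le A\big(\Lambda(t)-1\big)+o(1).
$$
After integrating and taking the supremum over these $m$, we find
$$
\Lambda(t+h)-1\le(1+Ah)\big(\Lambda(t)-1\big)+h\,o(1).
$$
This is also true if there is no such $m$. We iterate from $\Lambda(0)=1$ and let $h\to0$, which gives $\Lambda\equiv1$.

\emph{Step 2: the deformation.} Fix $\sigma\in(0,1)$. We claim that there are $\epsilon,\kappa\in(0,1)$ with $\sqrt\sigma(1+\epsilon)\le1$ such that the functions
$$
p(z)=\min(1,z)^\epsilon,\quad g(z)=\kappa+zp(z)
$$
satisfy
\begin{equation}\label{bend}
\Psi\big(g(sz)/g(z)\big)\ge\sqrt\sigma\,p(z)\Psi(s)\quad\text{for all }z>0,\ s\ge0.
\end{equation}

The function $\Phi(s)=s\Psi(s)$ is continuous and positive on $[1,\infty)$, and it has a finite positive limit at infinity. So we can fix $\epsilon$ so small that $\sqrt\sigma(1+\epsilon)\le1$ and
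\begin{equation}\label{almost}
\Phi(\theta s)\ge\sqrt\sigma\,\Phi(s)\quad\text{for }s\ge1,\ 1\le\theta\le s^\epsilon.
\end{equation}
Let $s\ge1$ and $\theta=p(sz)/p(z)$. Then $1\le\theta\le s^\epsilon$, $\theta\le1/p(z)$, and $g(sz)/g(z)\le\theta s$. Thus
$$
\Psi\big(g(sz)/g(z)\big)\ge\Psi(\theta s)\ge\sqrt\sigma\,\Psi(s)/\theta\ge\sqrt\sigma\,p(z)\Psi(s).
$$
Now let $s<1$. The left side of \eqref{bend} is at least $\Psi(1)$, so we may assume that $p(z)\ge\Psi(1)$. Then $zp(z)\ge c_\epsilon:=\Psi(1)^{1+1/\epsilon}$, and $g(sz)/g(z)\le s+\kappa/c_\epsilon$. It remains to take $\kappa$ so small that $\Psi(s+\kappa/c_\epsilon)\ge\sqrt\sigma\,\Psi(s)$ on $[0,1]$. This proves \eqref{bend}.

For $\delta>0$ and $t_0\ge0$, define
$$
G(t,m)=\delta\,g\big(Z(t_0+\sigma t,m)/\delta\big)\ge\kappa\delta .
$$
The one-sided derivatives of $g$ satisfy $0\le\sigma g'\le\sigma(1+\epsilon)p\le\sqrt\sigma\,p$, so $G$ is admissible. Where $Z>0$, \eqref{bend} gives
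$$
-\partial_tG\le\sqrt\sigma\,p(Z/\delta)F[Z]\le F[G],
$$
with $Z$ and $F[Z]$ evaluated at $(t_0+\sigma t,m)$. After $Z$ has vanished, $G$ is constant in $t$. Hence $G$ is a supersolution. Moreover $F[G]\le G/(\kappa\delta)$, so Step 1 applies to $G$.

\emph{Step 3: conclusion.} Suppose that the lemma fails. Let $t_0$ be the largest time such that $Y\le Z$ on $[0,t_0]\times(0,1)$, and set
$$
N_\delta(t)=\int_0^1\frac{\md m}{\max(Z(t,m),\delta)},\quad N(t)=\lim_{\delta\downarrow0}N_\delta(t)\in(0,\infty].
$$

Assume first that $N(t_0)<\infty$. By \eqref{two}, $F[Z]\le CN_\delta Z$ wherever $Z>\delta$. It follows that $N_\delta'\le CN_\delta^2$ almost everywhere, with $C$ independent of $\delta$. Therefore $N\le2N(t_0)$ on some interval $[t_0,t_1]$ with $t_1>t_0$. On this interval $Z>0$, because $Z$ is monotone in $m$, and $F[Z]\le2CN(t_0)Z$. Step 1 now contradicts the choice of $t_0$.

Assume next that $N(t_0)=\infty$, and fix $h>0$. If $Z(t_0,m)\le\delta$, then for $t\ge t_0$, as long as $Y(t,m)>0$, \eqref{two} gives
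$$
-\partial_t\log Y(t,m)\ge c\int_0^1\frac{\md m'}{\max(Y(t,m),Y(t,m'))}\ge cN_\delta(t_0).
$$
For all sufficiently small $\delta$, we conclude that $Y(t_0+h,m)\le\kappa\delta\le G(0,m)$ for these $m$. For the other $m$ we have $Y(t_0+h,m)\le Z(t_0,m)\le G(0,m)$. By Step 1,
$$
Y(t_0+h+t,m)\le G(t,m)\le Z(t_0+\sigma t,m)+\delta\quad\text{for all }t\ge0.
$$
Letting $\delta\to0$, then $h\to0$, and then $\sigma\to1$, we again contradict the choice of $t_0$.
\end{proof}

\begin{remark}
By \eqref{Psi}, the monotonicity of $\phi(r)/r$ proved in \cite{Don2} for $\alpha\ge4-d$ says that $\Phi$ is nondecreasing. Inequality \eqref{almost} is the part of this property which survives for all $\alpha$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm1}]
Uniqueness and Assertion i) follow from Lemmas \ref{lemQ} and \ref{lemC}.

For existence, choose compactly supported Lipschitz functions $\Psi_n:[0,\infty)\to[0,1]$ which converge uniformly to $\Psi$. The functions
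$$
k_n(y,y')=\min(1,ny_+)\,\Psi_n\big(y'_+/(y_++1/n)\big)
$$
are bounded and Lipschitz on $\bR^2$. Let $Y_0$ be the quantile of $\mu_0$. Picard iteration for $Y^n-Y_0$ in the supremum norm gives a global solution of
$$
\partial_tY^n(t,m)=-\int_0^1k_n\big(Y^n(t,m),Y^n(t,m')\big)\,\md m',\quad Y^n(0,\cdot)=Y_0.
$$
The curves $Y^n(\cdot,m)$ are trajectories of a single Lipschitz field, which takes values in $[-1,0]$ and vanishes at $0$. Thus $Y^n$ is admissible. By Helly's theorem at rational times and the Lipschitz bound, a subsequence converges pointwise to an admissible $Y$. If $Y(t,m)>0$, we can pass to the limit in the equation integrated over $[0,t]$, by dominated convergence. So $Y$ solves \eqref{sys}, and Lemma \ref{lemQ} ii) provides a measure solution.

The same compactness argument applies to the quantiles of the solutions $(\mu^n_t)$ in Assertion ii). Every subsequential limit defines a radial measure solution starting from $\mu_0$, and so ii) follows from uniqueness.

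Finally, the radial trajectories of a Lagrangian solution do not cross, and they define a solution of \eqref{sys}. By Lemma \ref{lemQ} ii) and uniqueness, every Lagrangian solution coincides with $(\mu_t)$. This proves iii) for compactly supported data. For general $\mu_0\in\cP_{RD}$, apply ii) to the normalized restrictions of $\mu_0$ to large balls.
\end{proof}

\section{The mass at the origin}\label{sec3}

Let $(\mu_t)$ be the solution given by Theorem \ref{thm1}, and let $Y$ be its quantile. Since $F[Y]\ge\Psi(1)m$, the arrival time
$$
\tau(m)=\min\{t\ge0:Y(t,m)=0\}
$$
is finite. It is nondecreasing in $m$, and $\mu_t(\{0\})=|\{m:\tau(m)\le t\}|$.

\begin{theorem}[Continuity of the point mass]\label{thm2}
Let $d\ge2$, $\alpha\in(2-d,2)$, and $\mu_0\in\cP_R$. Assume that $\mu_0\in\cP_{RD}$ or that $\alpha\ge4-d$. Then $Y(0,m_1)<Y(0,m_2)$ implies $\tau(m_1)<\tau(m_2)$. In particular, if $\hat\mu_0$ has no atom in $(0,\infty)$, then $t\mapsto\mu_t(\{0\})$ is continuous.
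\end{theorem}

The proof uses the exact monotonicity of the contraction rate.

\begin{lemma}\label{lemM}
Let $\mu$ be a finite radial measure. Assume that $\mu$ is radially decreasing or that $\alpha\ge4-d$. Then $a_\mu(r_1)\ge a_\mu(r_2)$ for $0<r_1<r_2$, and the inequality is strict if $\mu(B_{r_2})>0$.
\end{lemma}

\begin{proof}
A radially decreasing measure is a superposition of $\delta_0$ and of indicator functions of centered balls. Since $\Delta K$ is strictly decreasing in $|x|$, so is its convolution with each of these. The second formula in \eqref{rate} gives the claim in this case.

For $\alpha\ge4-d$, the function $\phi(r)/r$ is nonincreasing on $(0,\infty)$ and strictly decreasing on $[1,\infty)$; see \cite[Sections 2 and 3]{Don2}. A unit mass on the sphere of radius $\rho>0$ contributes $\rho^{-\beta}\phi(r/\rho)/(r/\rho)$ to $a_\mu(r)$, and a unit mass at the origin contributes $r^{-\beta}$. The claim follows by integration in $\rho$.
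\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $Y(0,m_1)<Y(0,m_2)$ and $\tau(m_1)=\tau(m_2)=T$. Then $T>0$. Let $I=\{\tau=T\}$ and $I'=\{\tau\le T\}$. For $m\in I$ and $t<T$,
$$
\Psi(1)m(T-t)\le Y(t,m)\le T-t,\quad \partial_t\log Y=-\beta a_{\mu_t}(X).
$$
By Lemma \ref{lemM} and Theorem \ref{thm1} iii), the ratio $Y(t,m')/Y(t,m)$ is nondecreasing in $t$ whenever $m<m'$ belong to $I$. Hence it has a finite positive limit as $t\uparrow T$ for all $m,m'\in I$. For $m\in I$, the same ratio tends to $0$ if $\tau(m')<T$, and to $\infty$ if $\tau(m')>T$.

By dominated convergence, $F[Y](t,m)$ therefore has a limit $\xi(m)>0$ for $m\in I$, and \eqref{sys} gives $Y(t,m)/(T-t)\to\xi(m)$. Setting $\xi=0$ on $I'\setminus I$, we obtain
\begin{equation}\label{sim}
\xi(m)=\int_{I'}\Psi\big(\xi(m')/\xi(m)\big)\,\md m',\quad m\in I.
\end{equation}
Let $\rho=(\beta\xi)^{1/\beta}$, and let $\pi$ be the radial measure for which $\hat\pi$ is the image of Lebesgue measure on $I'$ under $\rho$. Then $\pi$ is the vague limit of the images of $\mu_t$ under $x\mapsto(T-t)^{-1/\beta}x$. In particular, it is radially decreasing if $\mu_0$ is.

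Equation \eqref{sim} says that $a_\pi(\rho(m))=1/\beta$ for all $m\in I$. On the other hand, $\xi(m_2)/\xi(m_1)\ge Y(0,m_2)/Y(0,m_1)>1$. So $\rho(m_1)<\rho(m_2)$ and $\pi(B_{\rho(m_2)})\ge m_1>0$, which contradicts Lemma \ref{lemM}.

For the last assertion, note that $\mu_t(\{0\})$ is right continuous, and that its jump at $T>0$ is $|\{\tau=T\}|$. We have shown that $Y(0,\cdot)$ is a positive constant on this set.
\end{proof}

\begin{remark}
For $\alpha<4-d$, some assumption on $\mu_0$ is needed in the first assertion. In the similarity solutions of \cite[Section 4]{Don2}, several spheres reach the origin at the same time.
\end{remark}

\section{Uniqueness without symmetry for $\alpha\in[0,1)$}\label{sec4}

In this section $0\le\alpha<1$ and, as always, $\alpha>2-d$. We show that the solution of Theorem \ref{thm1} cannot lose its symmetry if it is radially decreasing.

\begin{theorem}[Unconditional uniqueness]\label{thm3}
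Let $d\ge2$, $\alpha\in[0,1)$, and $\alpha>2-d$. If $\mu_0\in\cP_{RD}$ has a finite second moment, then \eqref{Agg} has exactly one measure solution with initial value $\mu_0$.
\end{theorem}

In the present range $|H_\zeta|\le2\|\nabla\zeta\|_\infty+\|D^2\zeta\|_\infty$. So \eqref{weak} extends to all smooth $\zeta$ which are bounded together with their first two derivatives.

Let $(\nu_t)$ be any measure solution, and let $\nu_t=u(t,\cdot)\,\md x+\nu_t^{\rm s}$ be its Lebesgue decomposition. We define its rearrangement by
$$
\nu_t^*=u^*(t,\cdot)\,\md x+\nu_t^{\rm s}(\bR^d)\,\delta_0,
$$
where $u^*$ is the symmetric decreasing rearrangement of $u$ in $x$. The next lemma, which we prove at the end of the section, allows us to compute with $u$ as if $\nu_t$ were smooth.

\begin{lemma}\label{lemR}
Let $b\in C^\infty([0,\infty))$ satisfy $b(0)=0$ and $b'=0$ on $[L,\infty)$ for some $L>0$. Put $P(z)=b(z)-zb'(z)$. Then for every $t\ge0$,
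$$
\int b(u(t,x))\,\md x-\int b(u(0,x))\,\md x=-\int_0^t\!\!\int P(u(s,x))\,\Delta K*\nu_s(x)\,\md x\,\md s .
$$
\end{lemma}

\begin{lemma}\label{lemS}
The quantile $Z$ of $(\nu_t^*)$ is a supersolution of \eqref{sys}.
\end{lemma}

\begin{proof}
By \eqref{rate},
$$
A(t,r):=\int_{B_r}\Delta K*\nu_t^*\,\md x=\omega_dr^da_{\nu_t^*}(r)\le\omega_dr^{d-\beta}.
$$
If $|E|=|B_r|$, then
\begin{equation}\label{riesz}
\int_E\Delta K*\nu_t\,\md x\le A(t,r).
\end{equation}
For the absolutely continuous part this is Riesz's inequality \cite[Theorem 3.7]{LL}. For the singular part it follows from $\int_E\Delta K(x-y)\,\md x\le\int_{B_r}\Delta K\,\md x$.

For $\lambda>0$, let
$$
h(t,\lambda)=1-\int\min(u,\lambda)\,\md x=\nu_t^{\rm s}(\bR^d)+\int(u-\lambda)_+\,\md x .
$$
We apply Lemma \ref{lemR} to $b(z)=\int\psi(\lambda)\min(z,\lambda)\,\md\lambda$ with arbitrary $\psi\in C_c^\infty(0,\infty)$. In this case $P(z)=\int_0^z\lambda\psi(\lambda)\,\md\lambda$. For any $t_1<t_2$ and almost every $\lambda$, we get
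$$
h(t_2,\lambda)-h(t_1,\lambda)=\lambda\int_{t_1}^{t_2}\!\!\int_{\{u(t,\cdot)>\lambda\}}\Delta K*\nu_t\,\md x\,\md t .
$$
By \eqref{riesz} and $|\{u(t,\cdot)>\lambda\}|\le1/\lambda$, it follows that
\begin{equation}\label{hlip}
0\le h(t_2,\lambda)-h(t_1,\lambda)\le C\lambda^{\beta/d}(t_2-t_1).
\end{equation}
By continuity in $\lambda$, this holds for every $\lambda>0$. Thus $h$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{heq}
\partial_th=\lambda\int_{\{u(t,\cdot)>\lambda\}}\Delta K*\nu_t\,\md x,\quad \partial_\lambda h=-|\{u(t,\cdot)>\lambda\}|.
\end{equation}

Fix $m\in(0,1)$, and let $V(t)$ be the volume of the ball of radius $(\beta Z(t,m))^{1/\beta}$. Since $\nu_t^*(\bar B_r)=\inf_{\lambda>0}\big(h(t,\lambda)+\lambda|B_r|\big)$, we have
\begin{equation}\label{V}
V(t)=\sup_{\lambda>0}\frac{m-h(t,\lambda)}\lambda .
\end{equation}
There is $\lambda_1>0$ such that $h(t,\lambda)\ge h(0,\lambda)>m$ for $\lambda<\lambda_1$, so the supremum may be restricted to $\lambda\ge\lambda_1$. By \eqref{hlip}, $V$ is nonincreasing and Lipschitz. As $m$ is arbitrary, $\nu_t^*$ is continuous in $t$, and hence $A$ is continuous.

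Let $t_0$ be a point of differentiability of $V$ with $V(t_0)=|B_{r_0}|>0$. The supremum in \eqref{V} at $t_0$ is attained at some $\lambda_0>0$. Put
$$
c_0=\Delta K*\nu^*_{t_0}(r_0e_1)\in(0,\infty),\quad Q(t)=\sup_{r>0}\big(A(t,r)-c_0|B_r|\big).
$$
Since $0\le A\le\omega_dr^{d-\beta}$, the function $Q$ is nonnegative and continuous. Since $\Delta K*\nu_{t_0}^*$ is radially nonincreasing,
$$
Q(t_0)=A(t_0,r_0)-c_0V(t_0).
$$
By \eqref{riesz} and \eqref{heq}, $\partial_th+c_0\lambda\partial_\lambda h\le\lambda Q(t)$ almost everywhere. We may integrate this along almost every curve $\lambda={\rm const}\cdot e^{c_0t}$, and then along every such curve by continuity. For $\lambda(t)=\lambda_0e^{c_0(t-t_0)}$ and $t\ge t_0$, we obtain
$$
V(t)\ge\frac{m-h(t,\lambda(t))}{\lambda(t)}\ge e^{-c_0(t-t_0)}\Big(V(t_0)-\int_{t_0}^te^{c_0(s-t_0)}Q(s)\,\md s\Big).
$$
Therefore
$$
V'(t_0)\ge-c_0V(t_0)-Q(t_0)=-A(t_0,r_0)=-d\,a_{\nu^*_{t_0}}(r_0)V(t_0).
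$$
As $Z(\cdot,m)$ is a constant multiple of $V^{\beta/d}$, this means that $\partial_tZ\ge-\beta a_{\nu_{t_0}^*}(r_0)Z=-F[Z]$ at $(t_0,m)$. Finally, $Z(\cdot,m)$ is continuous, nonincreasing, and locally Lipschitz where it is positive. Since $F[Z]\le1$, it is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $(\mu_t)$ be the solution of Theorem \ref{thm1}, and let $(\nu_t)$ be any measure solution with $\nu_0=\mu_0$. Then $\nu_0^*=\mu_0$, and Lemmas \ref{lemC} and \ref{lemS} give
\begin{equation}\label{dom}
\nu_t^*(\bar B_r)\le\mu_t(\bar B_r)\quad\text{for all }r,t\ge0.
\end{equation}

Next we compute the second moment. The functions $\zeta_R=R^2(1-e^{-|x|^2/R^2})$ increase to $|x|^2$ as $R\to\infty$, and they satisfy $|\nabla\zeta_R|^2\le4\zeta_R$ and $|D^2\zeta_R|\le C$. Hence $|H_{\zeta_R}(x,y)|\le C(1+\zeta_R(x)+\zeta_R(y))$. By Gronwall's inequality, the second moment of $\nu_t$ is locally bounded in $t$. Since also $|H_{\zeta_R}|\le C|x-y|^\alpha$, dominated convergence yields
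\begin{equation}\label{mom}
\int|x|^2\,\md\nu_t=\int|x|^2\,\md\mu_0-\int_0^t\mathcal E(\nu_s)\,\md s,
\end{equation}
where $\mathcal E(\nu)=\iint_{x\ne y}|x-y|^\alpha\,\md\nu\,\md\nu$. The same identity holds for $(\mu_t)$.

Let $k\ge0$ be continuous, compactly supported, radial, and nonincreasing. Then
$$
\int k*\nu_t\,\md\nu_t\le\int k*\nu_t^*\,\md\nu_t^*\le\int k*\nu_t^*\,\md\mu_t\le\int k*\mu_t\,\md\mu_t .
$$
The first inequality follows from Riesz's inequality and the bounds $k*u\le\int ku^*\,\md x$ and $k\le k(0)$. The other two follow from \eqref{dom}, because $k*\nu_t^*$ and $k*\mu_t$ are radially nonincreasing. If $\alpha>0$, take $k=(R^\alpha-|x|^\alpha)_+$, subtract both ends from $R^\alpha$, and let $R\to\infty$. If $\alpha=0$, take $k=(1-|x|/R)_+$ and let $R\to0$. In both cases we find that $\mathcal E(\nu_t)\ge\mathcal E(\mu_t)$.

Together with \eqref{mom} and \eqref{dom}, this gives
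$$
\int|x|^2\,\md\nu_t\le\int|x|^2\,\md\mu_t\le\int|x|^2\,\md\nu_t^*\le\int|x|^2\,\md\nu_t .
$$
So equality holds throughout. By \eqref{dom}, equality in the middle forces $\nu_t^*=\mu_t$. Equality on the right forces $\nu_t^{\rm s}$ to be concentrated at the origin, and almost every superlevel set of $u(t,\cdot)$ to be a centered ball up to a null set. Thus $\nu_t=\nu_t^*=\mu_t$.
\end{proof}

It remains to prove the renormalization property. We mollify with a kernel which decays only polynomially. A heavy cluster of mass then raises the mollified density above $L$ in a whole neighborhood, where it is not seen by $b'$.

\begin{proof}[Proof of Lemma \ref{lemR}]
Fix $0<\gamma<\min(1,d-\beta)$, and choose $n>3d$ so large that $\theta:=d^2/n<\gamma/2$. Let $\eta=c_n(1+|x|^2)^{-n/2}$ have integral one, and let $\eta_\epsilon=\epsilon^{-d}\eta(\cdot/\epsilon)$ for $\epsilon\in(0,1)$. Then
\begin{equation}\label{eta}
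|x|\,|\nabla\eta_\epsilon(x)|\le n\eta_\epsilon(x),\quad |D^j\eta_\epsilon(x')|\le C\epsilon^{-j}\eta_\epsilon(x)
\end{equation}
for $|x-x'|\le2\epsilon$ and $j=0,1,2$. Let $J_\epsilon(x)=\vartheta(x/\epsilon)\nabla K(x)$, where $0\le\vartheta\le1$ is smooth and radial, vanishes on $B_{1/2}$, and equals one outside $B_1$. Thus
\begin{equation}\label{J}
|D^jJ_\epsilon(x)|\le C(|x|+\epsilon)^{1-\beta-j},\quad j=0,1,2.
\end{equation}
Put $u^\epsilon=\eta_\epsilon*\nu_t$ and $v^\epsilon=-J_\epsilon*\nu_t$. We omit $t$ from the notation. All constants below are independent of $t$ and $\epsilon$.

We use $\zeta=\eta_\epsilon(x-\cdot)$ in \eqref{weak} and split $\nabla K=J_\epsilon+(\nabla K-J_\epsilon)$. This gives
\begin{align*}
\partial_tu^\epsilon&=-\int\nabla\eta_\epsilon(x-y)\cdot v^\epsilon(y)\,\md\nu(y)+R_1\\
&=-\Div(u^\epsilon v^\epsilon)+R_1+R_2+R_3.
\end{align*}
Here $R_1$ is the contribution of $\nabla K-J_\epsilon$. By \eqref{eta} and $\alpha\ge0$, it satisfies
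$$
|R_1(x)|\le C\epsilon^{-\beta}\int\eta_\epsilon(x-y)\,\nu(B_\epsilon(y))\,\md\nu(y).
$$
The other two terms are
\begin{align*}
R_2(x)&=\int\nabla\eta_\epsilon(x-y)\cdot\big(v^\epsilon(x)-v^\epsilon(y)-Dv^\epsilon(x)(x-y)\big)\,\md\nu(y),\\
R_3(x)&=\sum_{i,j}\partial_jv_i^\epsilon(x)\,\Gamma^{ij}_\epsilon*\nu(x),
\end{align*}
where $\Gamma^{ij}=\partial_i(x_j\eta)$ and $\Gamma_\epsilon^{ij}=\epsilon^{-d}\Gamma^{ij}(\cdot/\epsilon)$. For fixed $\epsilon$, all the terms are bounded in $L^1(\bR^d)$ uniformly in time. Hence
\begin{equation}\label{ren}
\frac{\md}{\md t}\int b(u^\epsilon)\,\md x=\int P(u^\epsilon)\Div v^\epsilon\,\md x+\sum_{i=1}^3\int_\Omega b'(u^\epsilon)R_i\,\md x,
\end{equation}
where $\Omega=\{u^\epsilon\le L\}$.

\emph{Estimate of $R_1$.} Let $\chi=\eta_\epsilon*1_\Omega$, so that $0\le\chi\le1$. For $x\in\Omega$, \eqref{eta} gives $\nu(B_{2\epsilon}(y))\eta_\epsilon(x-y)\le Cu^\epsilon(x)\le CL$. Therefore
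\begin{equation}\label{key}
\nu(B_{2\epsilon}(y))\,\chi(y)\le\int\min(\eta_\epsilon,CL)\,\md x\le C\epsilon^{d-\theta}.
\end{equation}
For the last step, use $\eta_\epsilon\le C\epsilon^{n-d}|x|^{-n}$ and split the integral at $|x|=\epsilon^{1-d/n}$. It follows that
$$
\int_\Omega|R_1|\,\md x\le C\epsilon^{d-\beta-\theta}\to0.
$$

\emph{Estimate of $R_2$.} Let $p=\beta+\gamma<d$. For $z,z'\in\bR^d$ and $\ell=\min(|z|,|z'|)+\epsilon$, we have
$$
|J_\epsilon(z)-J_\epsilon(z')-DJ_\epsilon(z)(z-z')|\le C|z-z'|^{1+\gamma}\ell^{-p}.
$$
If $|z-z'|\le\ell/2$, this follows from \eqref{J} and Taylor's formula. Otherwise, since $\beta>1$, each of the three terms is at most $C|z-z'|\ell^{-\beta}$. With $k(x)=\int(|x-z|+\epsilon)^{-p}\,\md\nu(z)$, we deduce that
$$
\int_\Omega|R_2|\,\md x\le C\int_\Omega\int\eta_\epsilon(x-y)|x-y|^\gamma\big(k(x)+k(y)\big)\,\md\nu(y)\,\md x .
$$
Since $k\le\epsilon^{-d}$, the region $|x-y|>\sqrt\epsilon$ contributes at most $C\epsilon^{(n-d)/2-d}$, which tends to zero. The remaining region contributes at most
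$$
C\epsilon^{\gamma/2}\Big(\int_\Omega ku^\epsilon\,\md x+\int k\chi\,\md\nu\Big).
$$
The first integral is bounded, because $u^\epsilon1_\Omega$ is bounded in $L^1\cap L^\infty$ and $p<d$. For the second, let $B$ be any ball of radius $\epsilon$. Then $B\subset B_{2\epsilon}(y)$ for all $y\in B$, so \eqref{key} gives $\int_B\chi\,\md\nu\le C\epsilon^{d-\theta}$. By covering, the measure $\chi\nu$ gives mass at most $\min(1,C\epsilon^{-\theta}r^d)$ to every ball of radius $r\ge\epsilon$. Summing over dyadic annuli, we get
$$
\int(|y-z|+\epsilon)^{-p}\chi(y)\,\md\nu(y)\le C\epsilon^{-\theta}\quad\text{for all }z.
$$
Hence $\int k\chi\,\md\nu\le C\epsilon^{-\theta}$. As $\theta<\gamma/2$, we conclude that $\int_\Omega|R_2|\,\md x\to0$.

\emph{The remaining terms.} The kernels $\Gamma^{ij}$ have integral zero and are bounded by $C\eta$. By the differentiation theorem for approximate identities \cite[Chapter III]{St}, at each time we have $u^\epsilon\to u$ and $\Gamma_\epsilon^{ij}*\nu\to0$ almost everywhere. Moreover,
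$$
|b(u^\epsilon)|+|P(u^\epsilon)|+1_\Omega|\Gamma_\epsilon^{ij}*\nu|\le C\min(u^\epsilon,1)
$$
and
$$
|Dv^\epsilon|\le C\Delta K*\nu\le C(1+w),\quad w=(|x|^{-\beta}1_{B_1})*\nu,\quad \|w\|_{L^1}\le C.
$$
We also have $\|\Div v^\epsilon+\Delta K*\nu\|_{L^1}\le C\epsilon^{d-\beta}$. We use dominated convergence on large balls, and the tightness of the family $(u^\epsilon)$ together with $w\in L^1$ outside them. At each time this gives
\begin{gather*}
\int_\Omega|R_3|\,\md x\to0,\quad \int b(u^\epsilon)\,\md x\to\int b(u)\,\md x,\\
\int P(u^\epsilon)\Div v^\epsilon\,\md x\to-\int P(u)\,\Delta K*\nu\,\md x .
\end{gather*}
The bounds above show that the right side of \eqref{ren} is bounded uniformly in $t$ and $\epsilon$. The lemma follows by integrating \eqref{ren} in time and letting $\epsilon\to0$.
\end{proof}

\section{An application}\label{sec5}

Since Theorem \ref{thm3} places no condition on the competing solution, it identifies the limits of approximations for which only compactness is available. For $\epsilon\ge0$, we define a measure solution of
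\begin{equation}\label{visc}
u_t+\Div(uv)=\epsilon\Delta u,\quad v=-\nabla K*u
\end{equation}
by adding $\epsilon\int_0^t\int\Delta\zeta\,\md\mu_s\,\md s$ to the right side of \eqref{weak}.

\begin{corollary}\label{cor}
Let $d\ge2$ and $\alpha\in(0,1)$. Let $\mu_0\in\cP_{RD}$ have a finite second moment, and let $(\mu_t)$ be the corresponding solution of \eqref{Agg}. Let $(\nu^n_t)$ be measure solutions of \eqref{visc} with $\epsilon=\epsilon_n\ge0$, not necessarily symmetric. If $\epsilon_n\to0$ and $\nu_0^n\to\mu_0$ narrowly, then $\nu_t^n\to\mu_t$ narrowly, locally uniformly in $t\in[0,\infty)$.
\end{corollary}

\begin{proof}
Let $\zeta\in C_c^\infty(\bR^d)$ and $\zeta_R=\zeta(\cdot/R)$ with $R\ge1$. Then
$$
|H_{\zeta_R}|\le C\min\big(R^{-2}|x-y|^\alpha,R^{-1}|x-y|^{\alpha-1}\big)\le CR^{-\beta}.
$$
So $\int\zeta_R\,\md\nu_t^n$ is Lipschitz in $t$ with constant $CR^{-\beta}$, uniformly in $n$. Taking for $\zeta$ a cutoff function, we see that the measures $\nu_t^n$ are uniformly tight on bounded time intervals. Taking $R=1$, we get equicontinuity. Thus every subsequence has a further subsequence which converges locally uniformly in time. Since $0<\alpha<1$, the function $H_\zeta$ is bounded and continuous on $\bR^{2d}$. Hence the limit is a measure solution of \eqref{Agg} with initial value $\mu_0$, and it equals $(\mu_t)$ by Theorem \ref{thm3}.
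\end{proof}

\begin{example}\label{ex}
Let $\alpha\in(0,1)$, and consider \eqref{part} with positive masses of sum one. While the positions are distinct,
$$
\frac{\md}{\md t}\,\frac1{2\alpha}\sum_{i,k}m_im_k|X_i-X_k|^\alpha=-\sum_im_i|\dot X_i|^2 .
$$
So the velocities are square integrable in time. If the smooth solution ends at a finite time, the positions therefore have limits, some of which coincide. We merge these particles, add their masses, and continue. After at most $N-1$ collisions we obtain a global solution, and $\sum_im_i\delta_{X_i(t)}$ is a measure solution of \eqref{Agg}.

By Corollary \ref{cor}, if the initial empirical measures converge to a radially decreasing $\mu_0$ with finite second moment, then
$$
\sum_im_i\delta_{X_i(t)}\to\mu_t\quad\text{for every }t\ge0,
$$
both before and after the blowup. In particular, this holds almost surely if $m_i=1/N$ and the initial positions are the first $N$ terms of a sequence of independent samples from $\mu_0$.
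\end{example}

\end{document}
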